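\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\def\R{{\mathbb R}}
\def\Rn{{\mathbb R}^n}
\def\N{{\mathbb N}}
\def\eps{{\varepsilon}}
\def\W{W^{s,p}(\Omega)}
\def\one{{\mathbf 1}}

\title[Sobolev--Slobodeckij spaces on arbitrary open sets]
{Bases and the approximation property for\\
Sobolev--Slobodeckij spaces on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Banach space $W^{s,p}(\Omega)$ defined by the Gagliardo
seminorm on an arbitrary open set $\Omega\subset\mathbb R^n$. If
$p(1-s)>n-1$, it is always isomorphic to $\ell_p$. If $p(1-s)=n-1$, it
always has the metric approximation property. If $p(1-s)<n-1$ and
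$p\neq1,2$, there is a bounded domain on which it fails the
approximation property, and hence has no Schauder basis.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

In \cite{Triebel}, Triebel determined the isomorphic type of the
fractional Sobolev spaces on smooth domains. To state his result, let
$\Omega\subset\Rn$ be a nonempty open set, $s\in(0,1)$ and
$p\in[1,\infty)$, and denote by $\W$ the space of all
$u\in L^p(\Omega)$ such that
\[
 [u]^p:=\int_{\Omega\times\Omega}
 \frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy<+\infty .
\]
If $\Omega$ is smooth and bounded and $p>1$, then $\W$ is isomorphic to
$\ell_p$. In particular it has an unconditional basis, and therefore the
\emph{approximation property}: the identity is a limit of finite rank
operators, uniformly on compact sets.

The same conclusion holds whenever $\W$ admits a bounded linear
extension operator to $W^{s,p}(\Rn)$. Such an operator exists under a
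measure density condition on $\Omega$ \cite{JonssonWallin}, and this
condition is also necessary \cite{Zhou}. The method therefore says
nothing about sets with cusps or thin parts.

For spaces of integer order, the existence of bases and the
approximation property have been studied since the work of Fu\v c\'ik,
John and Ne\v cas \cite{FJN}; see Pe\l czy\'nski and Wojciechowski
\cite{PW} and Alberti, Cs\"ornyei, Pe\l czy\'nski and Preiss
\cite{ACPP}. Here too the difficult case is that of an irregular
boundary. Roginskaya and Wojciechowski \cite{RW} proved the bounded
approximation property for $W^{1,1}(\Omega)$ on every bounded simply
connected planar domain. For fractional order, smooth functions are
dense in $\W$ for every $\Omega$ (cf. \cite{DydaKijaczko}), but we know
of no published result on bases or on the approximation property which
is free of assumptions on $\Omega$.

In this paper we decide for which $n$, $s$ and $p>1$ the space $\W$ has
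the approximation property on every open set.

\subsection{Overview of the results}

The answer is governed by the sign of
\begin{equation}\label{e:gamma}
 \gamma:=p(1-s)-(n-1).
\end{equation}
\begin{itemize}
\item[(I)] If $\gamma>0$, then $\W$ is isomorphic to $\ell_p$ for every
nonempty open set $\Omega\subset\Rn$ (Theorem~\ref{t:lp}).
\item[(II)] If $\gamma=0$, then $\W$ has the metric approximation
property for every open set $\Omega\subset\Rn$
(Proposition~\ref{p:critical}).
\item[(III)] If $\gamma<0$ and $p>1$, then every closed subspace of
$\ell_p$ is isomorphic to a complemented subspace of $\W$ for some
bounded domain $\Omega\subset\Rn$ (Proposition~\ref{p:universal}).
\end{itemize}
For $p\neq2$ the space $\ell_p$ has subspaces without the approximation
property. Hence, for $p\in(1,\infty)\setminus\{2\}$, the approximation
property holds on all open sets if and only if $p(1-s)\geq n-1$
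(Theorem~\ref{t:AP}). On the line no restriction appears. In the plane
the threshold is $s=1-1/p$. If $p\leq n-1$, there are counterexamples
for every $s\in(0,1)$.

\subsection{Key tools for the proofs}

Lebesgue measure restricted to $\Omega$ need not be doubling, and
standard partitions of unity may then carry too much energy. For (I) and
(II) we use cut-off functions which vary only where $\Omega$ has little
mass at all smaller scales (Lemma~\ref{l:cut-off}). Selecting the
transition region of a cut-off by an averaging argument goes back to De
Giorgi. For Gagliardo seminorms this selection, followed by the
replacement of a function by its mean values, underlies the joining
lemmas of Focardi \cite{FocardiAperiodic,FocardiBBM}. In those lemmas
the region depends on the function. Ours depends only on $\Omega$, so
that the resulting operators are linear. For (I) we also replace the
dyadic scales by scales depending on the point, along which the total
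interaction with the rest of $\Omega$ grows geometrically.

The proof of (III) has two steps. We first embed a given subspace of
$\ell_p$, as a complemented subspace, in the space of functions of
finite energy on a weighted graph (Lemma~\ref{l:graph}). The projection
averages derivatives over a Hilbert cube, a device used by Godefroy and
Kalton \cite{GK} and by Godefroy and Ozawa \cite{GO} for Lipschitz-free
spaces. We then reproduce an arbitrary countable weighted graph inside a
domain (Proposition~\ref{p:network}). Thin fibres were used to produce
prescribed interactions for local energies by Camar-Eddine and Seppecher
\cite{CES}. Different phases meeting along a Cantor set appear in the
examples of Balci, Diening and Surnachev \cite{BDS}.

\subsection{Heuristic meaning of the threshold}

Consider tubes of unit length and thickness $\theta\ll1$. A function
taking different constant values on two separated tubes has energy of
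order $\theta^{2(n-1)}$. For a function which varies linearly along one
tube, the pairs of points at distance comparable to $\theta$ contribute
$\theta^{2(n-1)+\gamma}$. For $n=p=2$ the two orders exchange at
$s=1/2$, as in the thin film analysis of Braides, Pinamonti and Solci
\cite{BPS}.

If $\gamma<0$, a thin tube therefore behaves like an insulated wire.
Wires can be coupled with any chosen strength by bringing their tips
close together. Since the energy is nonlocal, a wire can also jump over
another one, so that planarity is no obstruction. If $\gamma>0$, no such
wires exist. If $\gamma=0$, a logarithm is lost at each scale, and this
loss can be absorbed along a subsequence of scales.

\subsection{Outline of the paper}

Section~\ref{s:preliminaries} fixes the notation and recalls the facts
on Banach spaces that we use. The partitions of unity are built in
Section~\ref{s:partitions}, and the graphs and networks in
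Section~\ref{s:networks}. The main results are stated and proved in
Section~\ref{s:main}. Appendix~\ref{s:elementary} contains a normal form
for subspaces of $\ell_p$.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Basic notation}

All spaces are real. We write $|A|$ for Lebesgue measure and $\mu$ for
its restriction to $\Omega$. The symbol $(u)_A$ denotes the mean of $u$
on $A$ with respect to $\mu$, and $B(x,t)$ is an open ball. We set
$\beta:=n+sp$, so that $\gamma=p+1-\beta$. For
$Z\subset\Omega\times\Omega$ let
\[
 [u]_Z^p:=\int_Z\frac{|u(x)-u(y)|^p}{|x-y|^\beta}\,dx\,dy,
 \qquad \|u\|^p:=\|u\|_p^p+[u]^p,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The letter $C$ denotes
constants depending only on $n,s,p$.

For bounded $A,A'\subset\Omega$ of positive measure and $c\in\R$,
Jensen's inequality gives
\begin{gather}
 |(u)_A-(u)_{A'}|^p\leq
 \frac{\operatorname{diam}(A\cup A')^\beta}{|A|\,|A'|}\,[u]^p_{A\times A'},
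 \label{e:means}\\
 \int_A|u-(u)_A|^p\,d\mu\leq2^p\int_A|u-c|^p\,d\mu.\label{e:best-constant}
\end{gather}
For $x\in\Rn$ and $t>0$ put
$k(x,t):=\int(|x-y|+t)^{-\beta}\,d\mu(y)$. Then
\begin{equation}\label{e:k}
 k(x,t)\leq Ct^{-sp},\quad
 k(x,t/2)\leq2^\beta k(x,t),\quad
 k(x',t+|x-x'|)\leq k(x,t).
\end{equation}

\subsection{Results on Banach spaces}

The approximation property holds in every space with a Schauder basis,
and it passes to complemented subspaces. It is called \emph{metric} if
the finite rank operators can be taken of norm at most one. We use three
classical results.
\begin{itemize}
\item[(B1)] For $p\in[1,\infty)$, every infinite-dimensional
complemented subspace of $\ell_p$ is isomorphic to $\ell_p$
(Pe\l czy\'nski; \cite[Theorem~2.a.3]{LT}).
\item[(B2)] A Banach space $X$ has the approximation property if and
only if $\sum_i\xi_i(u_i)=0$ whenever $u_i\in X$ and $\xi_i\in X^*$
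satisfy $\sum_i\|\xi_i\|\|u_i\|<+\infty$ and $\sum_i\xi_i(u)u_i=0$ for
all $u\in X$. A separable reflexive space with the approximation
property has the metric one (Grothendieck;
\cite[Theorems~1.e.4 and~1.e.15]{LT}).
\item[(B3)] For $p\in(1,\infty)\setminus\{2\}$, the space $\ell_p$ has a
closed subspace without the approximation property (Davie \cite{Davie}
for $p>2$, following Enflo; Szankowski \cite{Szankowski} for $p<2$).
\end{itemize}

\section{Partitions of unity adapted to an open set}\label{s:partitions}

We begin with a single cut-off function.

\begin{lemma}[Adapted cut-off]\label{l:cut-off}
Let $\nu$ be a finite measure on $\Rn$, let $x_0\in\Rn$ and $r>0$. There
is $\psi:\Rn\to[0,1]$ with $\operatorname{Lip}\psi\leq C/r$, equal to
$1$ on $x_0+[-r,r]^n$ and to $0$ outside $x_0+(-2r,2r)^n$, with the
following property. If $\psi$ is not constant on a ball $B(x,t)$, then
\[
 \nu(B(x,t))\leq C\,\frac tr\,\nu(\Rn).
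\]
\end{lemma}

\begin{proof}
Let $x_0=0$ and let $\nu_i$ be the $i$-th marginal of $\nu$. Let $G_i$
be the set of all $\tau\in\R$ such that
$\nu_i([\tau-t,\tau+t])\leq C_0t\,\nu(\Rn)/r$ for every $t>0$. By the
weak type estimate for the maximal function,
$|\R\setminus G_i|\leq r/2$ for a suitable absolute constant $C_0$.
Hence there is a Lipschitz function $\eta_i:\R\to[0,1]$, equal to $1$ on
$[-r,r]$ and to $0$ outside $(-2r,2r)$, with
$|\eta_i'|\leq(2/r)\chi_{G_i}$ a.e. Set $\psi(x):=\prod_i\eta_i(x_i)$.

If $\psi$ is not constant on $B(x,t)$, then for some $i$ the interval
$(x_i-t,x_i+t)$ contains a point $\tau\in G_i$. Thus
$\nu(B(x,t))\leq\nu_i([\tau-2t,\tau+2t])\leq2C_0t\,\nu(\Rn)/r$.
\end{proof}

\begin{lemma}[Adapted partition of unity]\label{l:partition}
Let $\delta:\Omega\to(0,\infty)$ be bounded and $1$-Lipschitz. There are
at most countably many points $x_\alpha\in\Omega$ and Lipschitz
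functions $\phi_\alpha:\Omega\to[0,1]$ such that, with
\[
 \delta_\alpha:=\delta(x_\alpha),\qquad
 B_\alpha:=B(x_\alpha,\delta_\alpha/2),\qquad
 B'_\alpha:=B(x_\alpha,\delta_\alpha/20),
\]
the following hold.
\begin{itemize}
\item[(i)] $\sum_\alpha\phi_\alpha=1$, and $\phi_\alpha(x)=0$ if
$|x-x_\alpha|>\delta_\alpha/100$. Every point of $\Omega$ lies in at
most $C$ balls $B_\alpha$. If $\delta$ is constant, every bounded set
meets only finitely many $B_\alpha$.
\item[(ii)] If $|x-y|<\delta(x)/100$ and
$\phi_\alpha(x)+\phi_\alpha(y)>0$, then $x\in B'_\alpha$.
\item[(iii)] For $x\in\Omega$ set $m(x):=\mu(B(x,\delta(x)/10))$ and
\[
 \mathcal D(x,t):=\sum_\alpha\int_{B(x,t)}
 \frac{|\phi_\alpha(x)-\phi_\alpha(y)|^p}{|x-y|^\beta}\,d\mu(y).
\]
If $\gamma>0$ and $t\leq\delta(x)/100$, then
\begin{equation}\label{e:D-sub}
 \mathcal D(x,t)\leq C\Big(\frac t{\delta(x)}\Big)^\gamma
 \frac{m(x)}{\delta(x)^\beta}.
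\end{equation}
If $\gamma=0$ and $\delta\leq1/2$ is constant, then
\begin{equation}\label{e:D-critical}
 \mathcal D(x,\delta/100)\leq
 C|\log\delta|\,\frac{m(x)}{\delta^\beta}+C\delta .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By the $5r$-covering lemma we find points $x_\alpha\in\Omega$ such that,
with $r_\alpha:=\delta_\alpha/(200\sqrt n)$, the balls
$B(x_\alpha,r_\alpha/5)$ are disjoint and the balls
$B(x_\alpha,r_\alpha)$ cover $\Omega$. On $B_\alpha\cap\Omega$ we have
$\delta_\alpha/2\leq\delta\leq3\delta_\alpha/2$, so a comparison of
volumes bounds the overlap. Let $\psi_\alpha$ be given by
Lemma~\ref{l:cut-off} for $x_\alpha$, $r_\alpha$ and the restriction of
$\mu$ to $B'_\alpha$. On $\Omega$ set
$\phi_\alpha:=\psi_\alpha/\sum_{\alpha'}\psi_{\alpha'}$. The denominator
is at least $1$, and (i) follows.

Let $|x-y|<\delta(x)/100$ and $\psi_\alpha(x)+\psi_\alpha(y)>0$. Then
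$|x-x_\alpha|\leq(\delta_\alpha+\delta(x))/100$, whence
$99/101\leq\delta(x)/\delta_\alpha\leq101/99$ and
\begin{equation}\label{e:inclusions}
 B(x,\delta(x)/100)\subset B'_\alpha\subset B(x,\delta(x)/10).
\end{equation}
This proves (ii), and shows that at most $C$ indices matter for a given
$x$. Consequently
$\sum_\alpha|\phi_\alpha(x)-\phi_\alpha(y)|^p\leq
C\sum_\alpha|\psi_\alpha(x)-\psi_\alpha(y)|^p$, and it is enough to
estimate the integral in (iii) for one such $\psi_\alpha$.

Let $t_i:=2^{-i}t$, $i\geq0$. The annulus $t_{i+1}\leq|x-y|<t_i$ gives
no contribution if $\psi_\alpha$ is constant on $B(x,t_i)$. Otherwise,
by Lemma~\ref{l:cut-off} and \eqref{e:inclusions}, it contributes at
most
\[
 C\Big(\frac{t_i}{\delta(x)}\Big)^pt_i^{-\beta}
 \min\Big\{\frac{t_i\,m(x)}{\delta(x)},\,t_i^n\Big\}.
\]
The first option gives
$C(t_i/\delta(x))^\gamma m(x)\delta(x)^{-\beta}$, and summation yields
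\eqref{e:D-sub}. If $\gamma=0$, then $n\geq2$. We use the first option
for the at most $C|\log\delta|$ indices with $t_i\geq\delta^{p+1}$, and
the second for the others. The latter contribute at most
$C\delta^{-p}\sum t_i^{n-1}\leq C\delta$.
\end{proof}

For $u\in L^p(\Omega)$ we define
\begin{gather*}
 u_\alpha:=(u)_{B_\alpha},\qquad
 T_\delta u:=\sum_\alpha u_\alpha\phi_\alpha,\\
 o_\alpha(u):=\int_{B_\alpha}|u-u_\alpha|^p\,d\mu,\qquad
 O_\delta(u):=\sum_\alpha o_\alpha(u).
\end{gather*}
By convexity and \eqref{e:best-constant},
\begin{equation}\label{e:O}
 |u-T_\delta u|^p\leq\sum_\alpha\phi_\alpha|u-u_\alpha|^p,\qquad
 \|u-T_\delta u\|_p^p\leq O_\delta(u)\leq C\|u\|_p^p .
\end{equation}
The next estimate controls the oscillation on $B_\alpha$ by means of
points which may lie far from $B_\alpha$. It replaces the doubling
property.

\begin{lemma}\label{l:oscillation}
Let $\delta$ be as above and let $\delta'\geq2\delta$ be $1$-Lipschitz.
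Then
\begin{multline*}
 \sum_\alpha\big(k(x_\alpha,\delta(x_\alpha))
 -k(x_\alpha,\delta'(x_\alpha))\big)\,o_\alpha(u)\\
 \leq C\int_{\Omega\times\Omega}
 \frac{|u(x)-u(y)|^p}{(|x-y|+\delta(x))^\beta}
 \min\Big\{1,\frac{\delta'(x)}{|x-y|}\Big\}\,dx\,dy .
\end{multline*}
\end{lemma}

\begin{proof}
Fix $\alpha$, write $z:=x_\alpha$, and let
$h(y):=(|z-y|+\delta(z))^{-\beta}-(|z-y|+\delta'(z))^{-\beta}$. For
$x\in B_\alpha\cap\Omega$ we have
$3(|z-y|+\delta(z))\geq|x-y|+\delta(x)$ and
$\delta'(z)\leq2\delta'(x)$. By the mean value theorem,
\[
 0\leq h(y)\leq C(|x-y|+\delta(x))^{-\beta}
 \min\{1,\delta'(x)/|x-y|\}.
\]
By \eqref{e:best-constant},
$o_\alpha(u)\leq2^p\int_{B_\alpha}|u(x)-u(y)|^p\,d\mu(x)$ for a.e.
$y\in\Omega$. Multiply by $h(y)$, integrate with respect to $\mu$, and
sum over $\alpha$.
\end{proof}

\section{Weighted graphs and networks of thin wires}\label{s:networks}

A \emph{weighted graph} consists of a countable set $V$ and a countable
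family of edges $e=\{v,w\}$, $v\neq w$, with weights $\omega_e>0$.
Multiple edges are allowed. For $f:V\to\R$ we write
\[
 |\nabla_ef|:=|f(v)-f(w)|,\qquad
 \|\nabla f\|^p:=\sum_e\omega_e|\nabla_ef|^p .
\]

\subsection{From subspaces of \texorpdfstring{$\ell_p$}{lp} to graphs}

\begin{lemma}\label{l:graph}
Let $p\in(1,\infty)$ and let $E$ be an infinite-dimensional closed
subspace of $\ell_p$. There are a weighted graph, linear maps
$A:E\to\ell_\infty(V)$ and $B:\{f:\|\nabla f\|<+\infty\}\to E$, and a
constant $C_E$, such that $BA$ is the identity and
\[
 \|Ax\|_\infty+\|\nabla Ax\|\leq C_E\|x\|_E,\qquad
 \|Bf\|_E\leq C_E\|\nabla f\|.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:normal-form} we may assume that $E$ is the space of
sequences $\xi$ with
$\|\xi\|_E^p:=\sum_m|a_m\cdot\xi|^p<+\infty$, where $a_m\in\R^m$ and
$\sup_i|\xi_i|\leq\|\xi\|_E$. We regard $\R^m$ as a space of finitely
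supported sequences, with $\ell_1$ norm $|\cdot|_1$.

Fix $\rho\in C_c^\infty(-\frac12,\frac12)$ with $\rho\geq0$ and
$\int\rho=1$. Given $t_1:=1,t_2,\ldots,t_m$, let
\[
 K_m:=\prod_{i\leq m}[-t_i,t_i],\qquad
 \rho_m(y):=\prod_{i\leq m}t_i^{-1}\rho(y_i/t_i),
\]
and let $\mathbb P_m$ be normalized Lebesgue measure on $K_m$. We make
the following choices, in this order.
\begin{itemize}
\item[(a)] Choose $\eta_m>0$ so small that
$\operatorname{supp}\rho_m+\eta_ma_m\subset K_m$ and
\[
 |K_m|\sup\big|\eta_m^{-1}(\rho_m(\cdot-\eta_ma_m)-\rho_m)
 +a_m\cdot\nabla\rho_m\big|\leq2^{-m}.
\]
\item[(b)] The number
$D_m:=\max_{i\leq m}|K_{m+1}|\sup|\partial_i\rho_{m+1}|$ does not depend
on $t_{m+1}$. Set
$\Theta_m:=2^m(1+D_m)(1+\max_{j\leq m}|a_j|_1)$.
\item[(c)] Choose $0<h_m\leq\min\{h_{m-1},2^{-m}\eta_m\}$ and
$0<t_{m+1}\leq t_m/2$ with $\Theta_m(2h_m+t_{m+1})\leq2^{-m}$. Choose a
measurable map $\pi_m:K_m\to K_m$ with finite range and
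$|\pi_my-y|_1\leq h_m$.
\end{itemize}
Here $h_0:=\Theta_0:=1$. Let $V$ be the union of $\{0\}$ and the ranges
of the maps $\pi_m$. For $f:V\to\R$ put $f_0:=f(0)$ and
$f_m:=f\circ\pi_m$. Denoting by $\bar y$ the first $m$ coordinates of
$y\in K_{m+1}$, we define
\begin{align*}
 \|\nabla f\|^p:={}&\sum_{m\geq0}\Theta_m^p
 \int_{K_{m+1}}|f_{m+1}(y)-f_m(\bar y)|^p\,d\mathbb P_{m+1}
 +\sum_{m\geq1}E_m(f)^p,\\
 E_m(f)^p:={}&\eta_m^{-p}\int|f_m(y+\eta_ma_m)-f_m(y)|^p\rho_m(y)\,dy .
\end{align*}
Each integral is a finite sum of terms $\omega|f(v)-f(w)|^p$, so this is
the energy of a weighted graph.

Set $(A\xi)(y):=\xi\cdot y$. Then $\|A\xi\|_\infty\leq2\|\xi\|_E$. By
(c), the $m$-th term of the first sum is at most
$2^{-mp}\|\xi\|_E^p$, and
$E_m(A\xi)\leq|a_m\cdot\xi|+2^{1-m}\|\xi\|_E$. This is the bound for
$A$.

Let now $\|\nabla f\|<+\infty$, and set
$\xi_i^m:=-\int f_m\,\partial_i\rho_m\,dy$ for $i\leq m$. These numbers
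do not change if a constant is added to $f$, so we assume $f(0)=0$. Then
$\|f_m\|_{L^1(\mathbb P_m)}\leq\sum_l\Theta_l^{-1}\|\nabla f\|
\leq2\|\nabla f\|$. Moreover, for $i\leq m$,
\[
 |\xi_i^{m+1}-\xi_i^m|
 =\Big|\int(f_{m+1}(y)-f_m(\bar y))\,\partial_i\rho_{m+1}\,dy\Big|
 \leq\frac{D_m}{\Theta_m}\|\nabla f\|.
\]
Hence $(Bf)_i:=\lim_m\xi_i^m$ exists, and
$|a_m\cdot(Bf-\xi^m)|\leq2^{1-m}\|\nabla f\|$ by (b). By (a) and a change
of variables,
\[
 \Big|a_m\cdot\xi^m-\eta_m^{-1}\int(f_m(y+\eta_ma_m)-f_m(y))\rho_m\,dy\Big|
 \leq2^{1-m}\|\nabla f\|.
\]
Jensen's inequality gives
$|a_m\cdot Bf|\leq E_m(f)+2^{2-m}\|\nabla f\|$, which is the bound for
$B$. Finally, if $f=A\xi$, an integration by parts gives
$|\xi_i^m-\xi_i|\leq h_mt_i^{-1}\|\rho'\|_{L^1}\|\xi\|_E$. Thus
$BA\xi=\xi$.
\end{proof}

\subsection{The wiring of one cell}

In the rest of this section $\gamma<0$, so that $n\geq2$ and $\beta>2$.
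Put $b:=2(n-1)$ and fix $\eps>0$ such that
\begin{equation}\label{e:eps}
 (1+\eps)(b+\gamma)\leq b-\eps,\qquad (n+1)\eps\leq\beta-2 .
\end{equation}
Fix an integer $M$ so large that, with $r:=1/(2M)$ and $N:=M^n$,
\[
 \Lambda:=Nr^{n-sp}=2^{-n}(2M)^{sp}>1,
\]
and then $q\in(0,1)$ such that
\begin{equation}\label{e:q}
 \Lambda q^b<1<\Lambda q^{b-\eps}.
\end{equation}
Let $D:=[0,1]^n$ and, for $z\in\{0,\ldots,M-1\}^n$,
\[
 \Phi_z(x):=z/M+(r/2)(1,\ldots,1)+rx .
\]
The $N$ cubes $\Phi_zD$ have side $r$. They are at distance at least $r$
from each other and at least $r/2$ from $\partial D$.

We call the direction $e_n$ \emph{vertical}, and write
$\one:=(1,\ldots,1)\in\R^{n-1}$. Fix distinct numbers
$\tau_v\in(r/8,r/4)$, $v\in\N$, and let $P_v:=(\tau_v\one,0)$. The
\emph{route} from $P_v$ to a point $y$ at height $t$ is the following
polygonal line. It goes vertically from $P_v$ to the hyperplane
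$\{x_n=t\}$, changes the coordinates $x_1,\ldots,x_{n-1}$ one at a time
into those of $y$, and then goes vertically to $y$. The \emph{wire}
$\Gamma_v$ is the union over $z$ of the routes from $P_v$ to $\Phi_zP_v$
at height $z_n/M+\tau_v$.

Fix $m\in\N$. The cell contains the wires $\Gamma_1,\ldots,\Gamma_m$,
and possibly one edge $e=\{v,w\}$ with $v,w\leq m$. In that case we
choose $t_e$ between $\tau_v$ and $\tau_w$, different from all the
numbers $\tau_i$, and call $y_e:=(\frac r3\one,t_e)$ the \emph{contact
point}. We add to $\Gamma_v$ the route from $P_v$ to $y_e$ at height
$\tau_v$, and to $\Gamma_w$ the route from $P_w$ to $y_e$ at height
$\tau_w$. In all cases
\begin{equation}\label{e:ports}
 \Gamma_v\subset D,\qquad \Gamma_v\cap\partial D=\{P_v\},\qquad
 \Gamma_v\cap\Phi_zD=\{\Phi_zP_v\}.
\end{equation}

Let us determine where different wires meet. The horizontal segments of
$\Gamma_v$ lie at heights $i/M+\tau_v$, so those of different wires are
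disjoint. The first $n-1$ coordinates of the vertices of $\Gamma_v$
belong to the set $\{\tau_v\}\cup\{i/M+r/2+r\tau_v\}_i$, or are equal to
$r/3$ on a route to $y_e$. These sets are pairwise disjoint and do not
contain $r/3$. Hence vertical segments of different wires meet only at
$y_e$. If $n\geq3$, a horizontal segment has a constant coordinate among
the first $n-1$, and it follows that different wires meet only at $y_e$.
If $n=2$, there are in addition finitely many \emph{crossings}. At each
of them a horizontal and a vertical segment intersect at a point which
is not a vertex of any route.

We now thicken the wires. Let $\theta$ and $d$ be small positive
numbers, and if $n=2$ let $g:=\theta^{\eps/(sp)}$; note that
$g\geq\theta^{1/3}$ by \eqref{e:eps}. Delete from the vertical segments
the points at distance less than $g$ from a crossing, and those at
distance less than $d$ from $y_e$. Let $W_v$ be the union of
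\begin{itemize}
\item the cubes $x+(-\theta,\theta)^n$, with $x$ in the remaining
vertical segments of $\Gamma_v$;
\item the cubes $x+(-\theta^{1+\eps},\theta^{1+\eps})^n$, with $x$ in
the horizontal segments of $\Gamma_v$.
\end{itemize}
Set $W:=\bigcup_{v\leq m}W_v$, and
\[
 A_v:=P_v+(-\theta,\theta)^n,\qquad
 A_{v,z}:=\Phi_z\big(P_v+(-q\theta,q\theta)^n\big).
\]
Both cubes are contained in $W_v$. In the next lemma means and seminorms
refer to the open set $W$. The constant $C_m$ may depend on the wires,
but not on $\theta$ and $d$.

\begin{lemma}[Cell estimates]\label{l:cell}
There is $C_m$ such that, if $10\theta\leq d\leq1/C_m$, the sets $W_v$
are at positive distance from each other and the following hold.
\begin{itemize}
\item[(i)] If $u=f(v)$ on $W_v$ for each $v\leq m$, then
\[
 [u]^p_{W\times W}\leq C_m\theta^b\|f\|_\infty^p
 +C\theta^bd^{2-\beta}|\nabla_ef|^p .
\]
\item[(ii)] For every $u$, $v$ and $z$,
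\[
 |(u)_{A_v}-(u)_{A_{v,z}}|^p\leq C_m\theta^{\eps-b}[u]^p_{W\times W}.
\]
\item[(iii)] If $e=\{v,w\}$, there are sets $H\subset W_v$ and
$H'\subset W_w$, contained in $D\setminus\bigcup_z\Phi_zD$, such that
for every $u$
\[
 |(u)_{A_v}-(u)_{A_w}|^p\leq C\theta^{-b}d^{\beta-2}[u]^p_{H\times H'}
 +C_m\theta^{\eps-b}[u]^p_{W\times W}.
\]
\end{itemize}
If there is no edge, then $d$ plays no role and the last term in {\rm(i)}
is absent.
\end{lemma}

\begin{proof}
(i) The tubes around two disjoint segments have measure at most
$C\theta^{n-1}$ each, and their interaction is at most $C_m\theta^b$. At
a crossing, where $n=2$, the interaction is at most
\[
 C\theta^{2+\eps}\int_0^\infty\!\!\int_{g/2}^\infty
 \frac{dt\,dt'}{(t+t')^\beta}
 =C\theta^{2+\eps}g^{-sp}=C\theta^2 .
\]
The interaction of the two collinear tubes which end near $y_e$ is at
most
$C\theta^b\int_0^\infty\!\int_0^\infty(t+t'+d)^{-\beta}dt\,dt'
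=C\theta^bd^{2-\beta}$.

(ii) Say that two sets $A,A'$ are \emph{linked} if
$|(u)_A-(u)_{A'}|^p\leq C_m\theta^{\eps-b}[u]^p_{W\times W}$ for all $u$.
There are three basic cases.

First, consider two cubes of half side $t\in\{\theta,\theta^{1+\eps}\}$
in one uninterrupted straight tube of that thickness. Join them by a
chain of at most $C/t$ such cubes with bounded overlap, consecutive ones
being at distance at most $t$. By \eqref{e:means} and H\"older's
inequality, the $p$-th power of the difference of the means is at most
\[
 Ct^{1-p}t^{sp-n}[u]^p_{W\times W}=Ct^{-(b+\gamma)}[u]^p_{W\times W}.
\]
The two cubes are linked by the first condition in \eqref{e:eps}.

Second, consider a cube of half side $\theta$ and the concentric cube of
half side $\theta^{1+\eps}$ or $qr\theta$. Then \eqref{e:means} gives a
factor at most $C\theta^{sp-n-n\eps}$. They are linked by the second
condition in \eqref{e:eps}.

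Third, consider the gap at a crossing. Let $H$ and $H'$ be the unions of
the first $\lfloor g/(2\theta)\rfloor$ consecutive disjoint cubes of the
vertical tube on the two sides of the gap. Their measures are comparable
to $g\theta$, so \eqref{e:means} gives the factor
$Cg^{\beta-2}\theta^{-2}=C\theta^{\eps-2}$. Thus $H$ and $H'$ are
linked. The mean on $H$ is an average of means on cubes, so by the first
case $H$ is linked to every cube of its own tube. The same holds for
$H'$.

Following a route, we obtain (ii) after at most $C_m$ steps of these
three kinds.

(iii) Define $H$ and $H'$ as in the third case, with $d$ in place of
$g$, on the two sides of $y_e$. Their measures are comparable to
$d\theta^{n-1}$, and \eqref{e:means} gives
$|(u)_H-(u)_{H'}|^p\leq C\theta^{-b}d^{\beta-2}[u]^p_{H\times H'}$. As
in (ii), $H$ is linked to $A_v$ and $H'$ to $A_w$.
\end{proof}

\subsection{From graphs to domains}

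\begin{proposition}[Realization of a graph]\label{p:network}
Let $\gamma<0$. For every weighted graph there are a bounded connected
open set $\Omega\subset\Rn$ and linear maps
\[
 J:\{f\in\ell_\infty(V):\|\nabla f\|<+\infty\}\to\W,\qquad
 R:\W\to\R^V,
\]
such that $RJf=f$ and
\[
 \|Jf\|\leq C(\|f\|_\infty+\|\nabla f\|),\qquad
 \|\nabla Ru\|\leq C[u].
\]
\end{proposition}

\begin{proof}
We may take $V=\N$. Label the edges by distinct integers, in such a way
that the edge $e_m$ has both endpoints at most $m$. Let $\omega_m$ be
its weight, with $\omega_m:=0$ if the label $m$ is not used.

\emph{Step 1: the construction.} For a word
$\sigma=(z^1,\ldots,z^j)$ let
$\Phi_\sigma:=\Phi_{z^1}\circ\cdots\circ\Phi_{z^j}$. The $N^j$ cubes
$\Phi_\sigma D$ are the \emph{cells of level} $j$. They have side $r^j$
and mutual distance at least $r^j$. Put $\theta_j:=q^j$, and let
$j_1<j_2<\cdots$ be integers to be chosen. For $j_m\leq j<j_{m+1}$, we
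place in each cell of level $j$ the tubes $\Phi_\sigma W_v$, $v\leq m$,
with $\theta=\theta_j$. The edge $e_m$ is included only at level $j_m$,
with the gap $d=d_m$ defined by
\begin{equation}\label{e:dm}
 \Lambda^{j_m}\theta_{j_m}^b\,d_m^{2-\beta}=\omega_m .
\end{equation}
By \eqref{e:q} and $\eps\leq\beta-2$, we have $d_m\to0$ and
$d_m/\theta_{j_m}\to\infty$ as $j_m\to\infty$.

Below, $C_m$ depends only on $n,s,p$, on the points
$P_1,\ldots,P_{m+1}$ and on the contact points of $e_m$ and $e_{m+1}$.
In particular, it is independent of the sequence $(j_l)_l$. By
\eqref{e:q} we can therefore take $j_m$ so large that $\theta_{j_m}$ is
as small as required below, that Lemma~\ref{l:cell} applies, and that
\begin{gather}
 C_m\sum_{j\geq j_m}\Lambda^j\theta_j^b\leq2^{-m},\label{e:jm1}\\
 \sum_{j\geq j_m}\big(C_m\Lambda^{-j}\theta_j^{\eps-b}\big)^{1/p}
 \leq2^{-m}\big(1+\max_{l\leq m}\omega_l\big)^{-1/p}.\label{e:jm2}
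\end{gather}
Let $\Omega^v$ be the union of all the tubes with index $v$, and
$\Omega_0:=\bigcup_v\Omega^v$. We first prove the statement for
$\Omega_0$, with $Jf:=f(v)$ on $\Omega^v$.

\emph{Step 2: the bound for $J$.} Let $j_m\leq j<j_{m+1}$. The map
$\Phi_\sigma$ multiplies energies by $r^{j(n-sp)}$. By
Lemma~\ref{l:cell}(i) and \eqref{e:dm}, the pairs of points which lie in
tubes of level $j$ belonging to one and the same cell contribute to
$[Jf]^p$ at most
\[
 C_m\Lambda^j\theta_j^b\|f\|_\infty^p,
\]
plus $C\omega_m|\nabla_{e_m}f|^p$ if $j=j_m$.

Let now $x$ lie in a tube of level $j$ and index $v$. Let $y$ lie in a
tube of index $w\neq v$, either of level $j$ in another cell, or of
level $i>j$. We claim that $|x-y|\geq r^j/C_m$. This is clear if the two
tubes descend from different cells of level $j$. Otherwise, rescale
their common cell to $D$. If $i=j+1$, then $w\leq m+1$, and the compact
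sets $\Gamma_v$ and $\Phi_z\Gamma_w$ are disjoint by \eqref{e:ports}. If
$i\geq j+2$, we use that the cubes $\Phi_z\Phi_{z'}D$ are at distance at
least $r^2/2$ from $\Gamma_v$. Since $\theta_j$ is small, the claim
follows. In particular the sets $\Omega^v$ are disjoint, and $J$ is well
defined.

At level $i\geq j$ there are at most $m+i-j$ wires in each cell, and
$Nr^n=2^{-n}$. Hence the tubes of all levels $i\geq j$ which descend
from a given cell of level $j$ have total measure at most
$C_mr^{jn}\theta_j^{n-1}$. Summing over the cells of level $j$, which are
$r^j$-separated, and using $\beta>n$, we find that the integral of
$|x-y|^{-\beta}$ over the points $y$ in the claim is at most
$C_mr^{-jsp}\theta_j^{n-1}$. The tubes of level $j$ have total measure
at most $C_mN^jr^{jn}\theta_j^{n-1}$. These pairs thus contribute at
most $C_m\Lambda^j\theta_j^b\|f\|_\infty^p$ as well. Summing over $j$ and
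using \eqref{e:jm1}, we obtain the bound for $J$.

\emph{Step 3: the map $R$.} For $j\geq j_v$ let
\[
 L_j^v(u):=N^{-j}\sum_{|\sigma|=j}(u)_{\Phi_\sigma A_v},
\]
where $A_v$ is taken with $\theta=\theta_j$. The cubes which define
$L^v_{j+1}$ are the cubes $\Phi_\sigma A_{v,z}$. The sets $\Phi_\sigma W$
of a given level are disjoint. Therefore Lemma~\ref{l:cell}(ii), scaling
and Jensen's inequality give
\begin{equation}\label{e:transport}
 |L^v_{j+1}(u)-L^v_j(u)|^p\leq C_m\Lambda^{-j}\theta_j^{\eps-b}[u]^p
 \qquad\text{if }v\leq m,\ j_m\leq j<j_{m+1}.
\end{equation}
By \eqref{e:jm2}, the limit $Ru(v):=\lim_jL_j^v(u)$ exists. Clearly
$RJf=f$.

Let $e_m=\{v,w\}$ and
$Z_m:=\bigcup_{|\sigma|=j_m}\Phi_\sigma H\times\Phi_\sigma H'$. By
Lemma~\ref{l:cell}(iii), \eqref{e:dm} and \eqref{e:jm2},
\[
 \omega_m^{1/p}|L^v_{j_m}(u)-L^w_{j_m}(u)|\leq C[u]_{Z_m}+2^{-m}[u].
\]
By \eqref{e:transport} and \eqref{e:jm2},
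$\omega_m^{1/p}|Ru(v)-L^v_{j_m}(u)|\leq2^{1-m}[u]$, and likewise for
$w$. The sets $Z_m$ are pairwise disjoint, because $H$ and $H'$ lie in
$D$ and avoid the cubes $\Phi_zD$. Taking $p$-th powers and summing over
$m$, we get $\|\nabla Ru\|\leq C[u]$.

\emph{Step 4: connectedness.} Let
$K:=\bigcap_j\bigcup_{|\sigma|=j}\Phi_\sigma D$. This is a product of
Cantor sets, it is disjoint from $\Omega_0$, and $(-1,2)^n\setminus K$
is connected. A compact subset of $\Rn\setminus K$ meets only finitely
many tubes, and any two tubes with different indices are at positive
distance. Hence there are smooth functions
$\chi_v:\Rn\setminus K\to[0,1]$, with disjoint and locally finite
supports, such that $\chi_v=1$ on $\Omega^v$. We extend $Jf$ by
$Jf:=\sum_vf(v)\chi_v$. Near any compact subset of $\Rn\setminus K$, its
Lipschitz constant is bounded by a fixed multiple of $\|f\|_\infty$.

Join the $i$-th component of $\Omega_0$ to a fixed point by a polygonal
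line in $(-1,2)^n\setminus K$. If $U_i\subset(-1,2)^n\setminus K$ is a
sufficiently thin connected open neighbourhood of this line, then
\[
 \int_{U_i}\int_{\Rn}\frac{|Jf(x)-Jf(y)|^p}{|x-y|^\beta}\,dy\,dx
 \leq2^{-i}\|f\|_\infty^p\qquad\text{for all }f\in\ell_\infty(V).
\]
The set $\Omega:=\Omega_0\cup\bigcup_iU_i$ is a bounded domain, and the
bound for $J$ still holds on it. We define $Ru$ by first restricting $u$
to $\Omega_0$.
\end{proof}

\section{The structure of \texorpdfstring{$\W$}{the space} on arbitrary open sets}
\label{s:main}

\begin{theorem}[Isomorphic type]\label{t:lp}
Let $s\in(0,1)$ and $p\in[1,\infty)$ satisfy $p(1-s)>n-1$. Then $\W$ is
isomorphic to $\ell_p$ for every nonempty open set $\Omega\subset\Rn$.
\end{theorem}

\begin{proof}
We factor the identity of $\W$ through a weighted $\ell_p$ space.

\emph{Step 1: the scales.} Since $\Omega$ is open, for $x\in\Omega$ the
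continuous function $k(x,\cdot)$ decreases strictly from $+\infty$ to
$0$. For integers $l\geq0$ define $\delta_l(x)$ by
\[
 k(x,\delta_l(x))=2^{l\beta}.
\]
By \eqref{e:k}, $\delta_l$ is bounded and $1$-Lipschitz, and
$\delta_{l+1}\leq\delta_l/2$. Moreover,
\begin{equation}\label{e:mass}
 \mu(B(x,\delta_l(x)))\,\delta_l(x)^{-\beta}\leq2^{(l+1)\beta}.
\end{equation}
We apply Lemma~\ref{l:partition} to $\delta_l$, mark the resulting
objects with a superscript $l$, and write $T_l:=T_{\delta_l}$ and
$O_l:=O_{\delta_l}$. Since the scales decrease at least geometrically,
\[
 \sum_{l\geq1}(t+\delta_l(x))^{-\beta}
 \min\{1,\delta_{l-1}(x)/t\}\leq Ct^{-\beta}\qquad\text{for all }t>0 .
\]
Indeed, the terms with $\delta_l(x)\geq t$ and those with
$\delta_{l-1}(x)\leq t$ are dominated by two geometric series, and at
most one term remains. Lemma~\ref{l:oscillation} with
$(\delta,\delta')=(\delta_l,\delta_{l-1})$, together with \eqref{e:O}
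for $l=0$, now gives
\begin{equation}\label{e:sum-O}
 \sum_{l\geq0}2^{l\beta}O_l(u)\leq C\|u\|^p .
\end{equation}
In particular $T_lu\to u$ in $L^p(\Omega)$.

\emph{Step 2: the coefficients.} At level $-1$ we take the partition
formed by the single function $1$, with $u^{-1}_\alpha:=0$ and
$T_{-1}:=0$. For $l\geq0$ let $\mathcal I_l$ be the set of pairs
$(\alpha,\alpha')$ with
$\phi^{l-1}_\alpha\phi^l_{\alpha'}\not\equiv0$. Let $X$ be the space of
families $c=(c^l_{\alpha\alpha'})$ such that
\[
 \|c\|_X^p:=\sum_{l\geq0}\kappa_l^p<+\infty,\qquad
 \kappa_l^p:=2^{l\beta}\sum_{\mathcal I_l}
 \mu(B'^{\,l}_{\alpha'})\,|c^l_{\alpha\alpha'}|^p .
\]
It is isometric to $\ell_p$. Define
$(Uu)^l_{\alpha\alpha'}:=u^l_{\alpha'}-u^{l-1}_\alpha$.

If $l\geq1$ and $(\alpha,\alpha')\in\mathcal I_l$, then
Lemma~\ref{l:partition}(i) and $\delta_l\leq\delta_{l-1}/2$ imply
$B'^{\,l}_{\alpha'}\subset B^{l-1}_\alpha$. Hence each $\alpha'$ is
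paired with at most $C$ indices $\alpha$, and
\[
 \mu(B'^{\,l}_{\alpha'})\,|u^l_{\alpha'}-u^{l-1}_\alpha|^p
 \leq C\int_{B'^{\,l}_{\alpha'}}
 \big(|u-u^l_{\alpha'}|^p+|u-u^{l-1}_\alpha|^p\big)\,d\mu .
\]
By bounded overlap, the sum over $\mathcal I_l$ is at most
$C(O_l(u)+O_{l-1}(u))$. For $l=0$ the corresponding sum is at most
$C\|u\|_p^p$. By \eqref{e:sum-O}, the map $U:\W\to X$ is bounded.

\emph{Step 3: the reconstruction.} For $c\in X$ put
\[
 g_l:=\sum_{\mathcal I_l}c^l_{\alpha\alpha'}\,
 \phi^{l-1}_\alpha\phi^l_{\alpha'},\qquad
 G_l^p:=\sum_{\mathcal I_l}|c^l_{\alpha\alpha'}|^p\,
 \chi_{B'^{\,l}_{\alpha'}} .
\]
Then $|g_l|\leq G_l$ and $\|G_l\|_p^p=2^{-l\beta}\kappa_l^p$. So
$Sc:=\sum_lg_l$ converges in $L^p(\Omega)$, and
$\|Sc\|_p\leq C\|c\|_X$. If $c=Uu$, then $g_l=T_lu-T_{l-1}u$, and
therefore $SUu=u$.

To bound $[Sc]$, set $\delta_{-1}:=+\infty$ and split the pairs of
distinct points of $\Omega$ into the sets
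\[
 Z_i:=\{(x,y):\delta_{i+1}(x)\leq100|x-y|<\delta_i(x)\},\qquad i\geq-1 .
\]
On $Z_i$ both $\delta_{i+1}(x)$ and $\delta_{i+1}(y)$ are at most
$101|x-y|$. Hence, for $l>i$,
\[
 [g_l]^p_{Z_i}\leq C\int|g_l(x)|^pk(x,\delta_{i+1}(x))\,d\mu(x)
 \leq C2^{(i-l)\beta}\kappa_l^p .
\]
If $l\leq i$, then $100|x-y|<2^{l-i}\delta_l(x)$ on $Z_i$. By
Lemma~\ref{l:partition}(ii), only the at most $C$ pairs with
$x\in B'^{\,l}_{\alpha'}$ contribute to $g_l(x)-g_l(y)$. Thus
\[
 |g_l(x)-g_l(y)|^p\leq CG_l(x)^p\sum_{l'\in\{l-1,l\}}\sum_\alpha
 |\phi^{l'}_\alpha(x)-\phi^{l'}_\alpha(y)|^p .
\]
Integrating with the help of \eqref{e:D-sub} and \eqref{e:mass}, we get
$[g_l]^p_{Z_i}\leq C2^{(l-i)\gamma}\kappa_l^p$. With
$\eta:=\min\{\beta,\gamma\}/p>0$ it follows that
\[
 [Sc]_{Z_i}\leq C\sum_l2^{-\eta|i-l|}\kappa_l ,
\]
and Young's inequality for convolutions gives $[Sc]\leq C\|c\|_X$.

Thus $S:X\to\W$ is bounded and $SU$ is the identity. The
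infinite-dimensional space $\W$ is then isomorphic to a complemented
subspace of $\ell_p$, and (B1) applies.
\end{proof}

\begin{theorem}[Approximation property]\label{t:AP}
Let $n\geq1$, $s\in(0,1)$ and $p\in(1,\infty)\setminus\{2\}$. Then $\W$
has the approximation property for every open set $\Omega\subset\Rn$ if
and only if
\[
 p(1-s)\geq n-1 .
\]
If $p(1-s)<n-1$, there is a bounded connected open set $\Omega$ such
that $\W$ fails the approximation property and has no Schauder basis.
\end{theorem}

The case of strict inequality $p(1-s)>n-1$ is contained in
Theorem~\ref{t:lp}. The other two cases are treated in the following
propositions.

\begin{proposition}[The critical exponent]\label{p:critical}
If $p(1-s)=n-1$, then $\W$ has the metric approximation property for
every open set $\Omega\subset\Rn$.
\end{proposition}

\begin{proof}
Here $n\geq2$ and $p>1$. The space $\W$ is a closed subspace of a
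separable $L^p$ space, hence it is separable and reflexive. We use
constant scales $\delta$. Put
\begin{align*}
 e_\delta(u)&:=\delta^{-\beta}\int_{\{|x-y|<\delta\}}
 |u(x)-u(y)|^p\,d\mu(x)\,d\mu(y),\\
 \mathcal R_\rho(u)&:=\int_{\Omega\times\Omega}
 \frac{|u(x)-u(y)|^p}{|x-y|^\beta}
 \min\Big\{1,\frac\rho{|x-y|}\Big\}\,dx\,dy .
\end{align*}
We claim that, for $0<2\delta\leq\rho\leq1$,
\begin{equation}\label{e:critical}
 \|u-T_\delta u\|^p\leq C\big(\mathcal R_\rho(u)+\rho^{-sp}O_\delta(u)
 +|\log\delta|\,e_\delta(u)+\delta\|u\|_p^p\big).
\end{equation}
The $L^p$ part is bounded by \eqref{e:O}. Let
$Z:=\{100|x-y|<\delta\}$. Then $[u]_Z^p\leq\mathcal R_\rho(u)$. On $Z$ we
write
\[
 T_\delta u(x)-T_\delta u(y)
 =\sum_{\alpha:\,x\in B'_\alpha}(u_\alpha-u(x))
 (\phi_\alpha(x)-\phi_\alpha(y)).
\]
For $x\in B'_\alpha$ we have $B(x,\delta/10)\subset B_\alpha$. Hence
\eqref{e:D-critical} and Jensen's inequality give
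\[
 [T_\delta u]_Z^p\leq C\sum_\alpha
 \big(|\log\delta|\,\delta^{-\beta}\mu(B_\alpha)+\delta\big)o_\alpha(u)
 \leq C|\log\delta|\,e_\delta(u)+C\delta\|u\|_p^p .
\]
Outside $Z$, by \eqref{e:O} and \eqref{e:k},
\[
 [u-T_\delta u]^p_{(\Omega\times\Omega)\setminus Z}
 \leq C\int|u-T_\delta u|^p\,k(\cdot,\delta)\,d\mu
 \leq C\sum_\alpha k(x_\alpha,\delta)\,o_\alpha(u).
\]
By Lemma~\ref{l:oscillation} with $\delta'=\rho$, and since
$k(x_\alpha,\rho)\leq C\rho^{-sp}$, the last sum is at most
$C\mathcal R_\rho(u)+C\rho^{-sp}O_\delta(u)$. This proves
\eqref{e:critical}.

Let $(u_i)_i$ satisfy $\sum_i\|u_i\|^p<+\infty$. Since
$\sum_je_{2^{-j}}(u)\leq C[u]^p$ and $\sum_j1/j=+\infty$, there is a
sequence of scales $\delta=2^{-j}\to0$ along which
$|\log\delta|\sum_ie_\delta(u_i)\to0$. We also have $O_\delta(u)\to0$ as
$\delta\to0$: this is clear for $u\in C_c(\Omega)$, and follows in
general from \eqref{e:O}. In \eqref{e:critical} we let first
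$\delta\to0$ along this sequence, and then $\rho\to0$. Dominated
convergence gives, along the same sequence,
\begin{equation}\label{e:vector}
 \sum_i\|u_i-T_\delta u_i\|^p\longrightarrow0 .
\end{equation}

Now let $u_i$ and $\xi_i$ be as in (B2). After rescaling we may assume
$\sum_i\|u_i\|^p<+\infty$ and $\sum_i\|\xi_i\|^{p/(p-1)}<+\infty$. The
hypothesis in (B2) implies $\sum_i\xi_i(Fu_i)=0$ for every bounded
operator $F$ of rank one, hence of finite rank. For $L\geq1$ let
$\zeta_L(x):=\min\{1,(2-|x|/L)^+\}$. Since
\[
 \int_{\Rn}\frac{|\zeta_L(x)-\zeta_L(y)|^p}{|x-y|^\beta}\,dy\leq CL^{-sp},
\]
we have $\|\zeta_Lu\|\leq C\|u\|$, and $\zeta_Lu\to u$ in $\W$ as
$L\to\infty$. The operator $u\mapsto T_\delta(\zeta_Lu)$ is bounded and
has finite rank. By \eqref{e:vector}, applied to $(\zeta_Lu_i)_i$, and
H\"older's inequality, $\sum_i\xi_i(\zeta_Lu_i)=0$. Letting $L\to\infty$
we obtain $\sum_i\xi_i(u_i)=0$, and (B2) concludes the proof.
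\end{proof}

\begin{proposition}[Universality]\label{p:universal}
Let $p\in(1,\infty)$ and $p(1-s)<n-1$. For every closed subspace $E$ of
$\ell_p$ there is a bounded connected open set $\Omega\subset\Rn$ such
that $E$ is isomorphic to a complemented subspace of $\W$.
\end{proposition}

\begin{proof}
If $E$ is finite-dimensional, any bounded domain will do. Otherwise take
the graph and the maps $A,B$ from Lemma~\ref{l:graph}, and then
$\Omega$, $J$ and $R$ from Proposition~\ref{p:network}. The operators
$JA:E\to\W$ and $BR:\W\to E$ are bounded, and $(BR)(JA)=BA$ is the
identity of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:AP}]
If $p(1-s)\geq n-1$, apply Theorem~\ref{t:lp} or
Proposition~\ref{p:critical}. If $p(1-s)<n-1$, apply
Proposition~\ref{p:universal} to the subspace provided by (B3).
\end{proof}

\begin{remark}[Cases not covered]
For $p=2$ the space $\W$ is a Hilbert space, so there is nothing to
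decide. For $p(1-s)=n-1$ and $p\neq2$ we do not determine whether $\W$
is always isomorphic to $\ell_p$. For $p=1$ and $n\geq2$,
Proposition~\ref{p:network} holds, but the proof of
Lemma~\ref{l:normal-form} uses reflexivity, and we make no claim on the
approximation property.
\end{remark}

\appendix
\section{An elementary lemma on subspaces of \texorpdfstring{$\ell_p$}{lp}}
\label{s:elementary}

The following normal form comes from the standard small perturbation
argument.

\begin{lemma}\label{l:normal-form}
Let $p\in(1,\infty)$ and let $E$ be an infinite-dimensional closed
subspace of $\ell_p$. There are vectors $a_m\in\R^m$ such that $E$ is
isomorphic to
\[
 Y:=\Big\{\xi\in\R^\N:\ \|\xi\|_Y^p:=\sum_m|a_m\cdot\xi|^p<+\infty\Big\},
\]
and $\sup_i|\xi_i|\leq\|\xi\|_Y$ for all $\xi\in Y$.
\end{lemma}

\begin{proof}
The annihilator $E^\perp\subset\ell_{p'}$ is separable. It therefore
contains a finite or countable family $(g_i)_i$ with dense span which
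admits biorthogonal functionals \cite[Section~1.f]{LT}. By the
Hahn--Banach theorem these are represented by vectors $h_i\in\ell_p$.
Choose finitely supported $g_i'$ with
$\sum_i\|g_i'-g_i\|\|h_i\|<1$. Then
$Qg:=g+\sum_ig(h_i)(g_i'-g_i)$ defines an automorphism of $\ell_{p'}$,
and $Qg_i=g_i'$. Its adjoint maps
\[
 E':=\{x\in\ell_p:g_i'(x)=0\text{ for all }i\}
\]
onto $E$.

Let $F$ be the quotient of the space of finitely supported sequences by
the span of the $g_i'$, and let $\epsilon_m\in F$ be the class of the
$m$-th unit vector. Let $m_1<m_2<\cdots$ be the indices $m$ for which
$\epsilon_m$ is not a linear combination of its predecessors. The
vectors $\epsilon_{m_i}$ form an algebraic basis of $F$, and
$\epsilon_m=\sum_{i\leq m}a_{m,i}\epsilon_{m_i}$ for suitable
$a_m\in\R^m$. The sequences $x\in\R^\N$ annihilated by all the $g_i'$
are exactly the linear forms on $F$. They are parametrized by the free
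coordinates $\xi_i:=x_{m_i}$, and $x_m=a_m\cdot\xi$. Hence $x\mapsto\xi$
is an isometry of $E'$ onto $Y$, and $|\xi_i|\leq\|x\|_{\ell_p}$.
\end{proof}

\end{document}
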